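\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cone}[1]{[#1]}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
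\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Modification algebras for toric threefolds]{Modification algebras of finite global dimension for all toric threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every 3-dimensional toric singularity has a maximal modification algebra of finite global dimension, with no assumption on the canonical divisor. The number of summands of a graded modifying module is bounded by a volume. This bound is attained, and the algebras that attain it are all derived equivalent. Their global dimension is $3$ in the $\Q$-Gorenstein case and $4$ otherwise. In contrast with the theory of dimer models, summands of higher rank cannot be avoided. We give cones over pentagons for which no modifying sum of rank one modules is maximal or has an endomorphism ring of finite global dimension. This answers two questions of Bocklandt.
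\end{abstract}
\maketitle

\section{Introduction}

A noncommutative crepant resolution (NCCR) of a normal Gorenstein domain $R$, as introduced by Van den Bergh \cite{nccr}, is an algebra $\End_R(T)$, with $T\neq 0$ reflexive, that is Cohen-Macaulay and has finite global dimension. For toric Gorenstein singularities of dimension $3$ these algebras are well understood. Dimer models provide NCCRs for which $T$ is a sum of rank one modules \cite{broomhead,svdb2}. By work of Iyama and Wemyss \cite{iw}, the NCCRs are all derived equivalent and they coincide with the maximal modification algebras (MMAs).

In \cite{bocklandt} Bocklandt gave an algorithm that lists the dimer models of a singularity. It also runs on a cone that is not Gorenstein, and then it returns the largest sums of rank one modules with a Cohen-Macaulay endomorphism ring. He left open whether these modules are maximal modifying, and whether their endomorphism rings have global dimension $3$. Behind these questions lies a more basic one. Once the canonical divisor is not $\Q$-Cartier, as for the base of a flip, is there any Cohen-Macaulay endomorphism ring of finite global dimension? Finite global dimension alone can always be achieved \cite{fms}, but those algebras need not be Cohen-Macaulay.

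We answer all three questions. Let $\sigma=\cone{v_1,\dots,v_k}$ be a 3-dimensional strongly convex cone with primitive ray generators $v_i\in\Z^3$, let $R$ be its toric ring, and put
\[
\Pi:=\conv\{v_1,\dots,v_k\}+\sigma,\qquad \nu:=6\vol(\sigma\setminus\Pi).
\]
In the Gorenstein case $\nu$ is twice the area of the polygon, which is the number of vertices of a dimer quiver. We grade modules by the characters of the torus, and we write $|T|$ for the number of indecomposable graded summands of $T$ up to isomorphism and shift.

\begin{theorem}\label{main}
Let $R$ be any 3-dimensional toric singularity.
\begin{enumerate}
\item Every graded modifying module $T$ has $|T|\le\nu$, and there is one with $|T|=\nu$.
\item If $|T|=\nu$ then $\End_R(T)$ is an MMA. Its global dimension is $3$ if $R$ is $\Q$-Gorenstein and $4$ if it is not.
\item The algebras in (2) are all derived equivalent. They are derived equivalent to the smooth toric stack given by any triangulation of the bounded faces of $\Pi$ with vertices $v_1,\dots,v_k$.
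\end{enumerate}
\end{theorem}

When the canonical model of the singularity is Gorenstein, the theorem of Iyama and Wemyss carries over as well.

\begin{theorem}\label{equiv}
Suppose that every bounded 2-dimensional face of $\Pi$ lies in a plane $\<m,-\>=1$ with $m$ integral. For a nonzero graded modifying module $T$ the following are equivalent: $\End_R(T)$ is an MMA; $\End_R(T)$ has finite global dimension; $|T|=\nu$.
\end{theorem}

What does not carry over is the role of the rank one modules.

\begin{theorem}\label{pentagon}
Let $n\ge4$ and let $R$ be the toric ring of
\[
\cone{(0,0,1),\,(n,-1,1),\,(1,0,0),\,(0,1,0),\,(1-n,1,n-1)}.
\]
Then $\nu=n+1$, while a nonzero modifying sum $T$ of rank one modules has $|T|\le4$. No such $T$ is maximal modifying, and for every such $T$ the algebra $\End_R(T)$ has infinite global dimension.
\end{theorem}

The proofs take place on a small resolution by a toric stack, whose fibres have dimension at most one. The link between tilting bundles on such resolutions and NCCRs is due to Van den Bergh \cite{flops}, and has recently been studied further by Tomonaga \cite{tomonaga}. The closest earlier work is that of \v{S}penko and Van den Bergh \cite{svdb1,svdb2}, who used these stacks in the Gorenstein case. In \cite{svdb1} they also found a Gorenstein toric fourfold with no toric NCCR, and the weights of our pentagons follow a similar pattern. We build tilting sheaves by universal extensions, as Bongartz \cite{bongartz} and Hille and Perling \cite{hp} do. The additional difficulty is that, away from the Calabi-Yau case, a tilting sheaf need not have a Cohen-Macaulay endomorphism ring. We overcome it by keeping the associated torsion class closed under twisting by the canonical bundle at each step. Theorem \ref{equiv} also uses an idea of Kawatani and Okawa \cite{ko}.

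Two larger problems in this area are not solved here. One is Van den Bergh's conjecture that Gorenstein toric singularities of every dimension have NCCRs \cite{icm}. The other is whether all NCCRs of a toric threefold, including those with summands of higher rank, are connected by mutations; for cones over del Pezzo surfaces see \cite{nvdb}.

\section{Preliminaries}

\subsection{Modification algebras}
We work over $\C$. Modules are finitely generated, and Cohen-Macaulay (CM) means maximal Cohen-Macaulay at every maximal ideal. We write $\add T$ for the class of direct summands of finite sums of copies of $T$. In a triangulated category, $\thick T$ is the smallest triangulated subcategory that contains $T$ and is closed under direct summands.

Following \cite{iw}, a reflexive $R$-module $T$ is \emph{modifying} if $\End_R(T)$ is CM. It is \emph{maximal modifying}, and $\End_R(T)$ is an \emph{MMA}, if in addition every reflexive $U$ for which $T\oplus U$ is modifying lies in $\add T$. The module $U$ is not required to be graded.

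Graded modules over a toric singularity satisfy the Krull-Schmidt theorem. If $U$ and $T$ are graded and $U\in\add T$, then $U$ is a graded summand of a sum of shifts of $T$. To see this, take the degree zero part of a factorization of the identity of $U$ through copies of $T$.

\subsection{Toric stacks}\label{stacks}
Let $N=\Z^3$, let $M$ be the dual lattice, and put $R=\C[\sigma^\vee\cap M]$. The class group is $\Cl=\Z^k/M$, where $m$ is mapped to $(\<m,v_i\>)_i$.

The bounded 2-dimensional faces of $\Pi$ are polygons whose corners are among the $v_i$, and the cones over them subdivide $\sigma$. Cut these polygons into triangles by diagonals and let $\Sigma$ be the resulting fan. Then
\[
\nu=\sum_{\tau}|\det\tau|,
\]
where $\tau$ runs over the maximal cones of $\Sigma$ and $\det\tau$ is the determinant of the three generators of $\tau$. For each such $\tau$ there is an $m_\tau\in M\otimes\Q$ with
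\begin{equation}\label{mtau}
\<m_\tau,v_i\>\ge1\text{ for all }i,\qquad \<m_\tau,v_i\>=1\text{ for }v_i\in\tau.
\end{equation}

Let $X$ be the toric variety of $\Sigma$ and let $p:\cX\to X$ be the smooth toric Deligne-Mumford stack of $\Sigma$ and the $v_i$ \cite{bcs}. It is covered by charts $[\C^3/G_\tau]$, with $G_\tau$ abelian of order $|\det\tau|$, and the functor $p_*$ is exact. The triangles of $\Sigma$ can be attached one at a time along a single edge, each bringing in a new ray. So $\Sigma$ carries a strictly convex piecewise linear function and $X\to\Spec R$ is projective. We fix a very ample equivariant line bundle on $X$ and call its pullback $\cL$.

Because $\Sigma$ has no new rays, $\pi:\cX\to\Spec R$ is an isomorphism in codimension one and its fibres have dimension at most one. Every $b\in\Z^k$ gives an equivariant line bundle $\cO(b)$ on $\cX$. Its sections are spanned by the $m\in M$ with $\<m,v_i\>+b_i\ge0$ for all $i$. The canonical bundle is $\omega=\cO(-1,\dots,-1)$, and its module of sections is the canonical module $\omega_R$. We will use the following standard facts.

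\begin{itemize}
\item[F1] For a coherent sheaf $\cF$ the $R$-modules $H^i(\cX,\cF)$ are finitely generated and vanish for $i\ge2$. Moreover $H^1(\cX,\cF\otimes\cL^n)=0$ for $n\gg0$.
\item[F2] The degree $m$ part of $H^1(\cX,\cO(b))$ is nonzero if and only if the rays with $\<m,v_i\>+b_i<0$ span a subgraph of the triangulation with at least two components \cite[Theorem 9.1.3]{cls}.
\item[F3] For $P,Q\in D^b(\coh\cX)$, Grothendieck duality \cite{nironi} gives
\[
\RHom_R(\RHom(P,Q),\omega_R)\cong\RHom(Q,P\otimes\omega).
\]
\item[F4] Choose $e\ge1$ with $em_\tau\in M$ for all $\tau$. By \eqref{mtau}, $em_\tau$ defines a section of $\omega^e$ that does not vanish on the chart of $\tau$. So $\omega^e$ is globally generated. By Demazure vanishing \cite[Theorem 9.2.3]{cls} we get $H^1(\cX,\omega^a)=0$ for all $a\ge0$.
\end{itemize}

The map from $\Cl$ to the character group of $G_\tau$ is onto. We can therefore fix equivariant line bundles $\cE_1,\dots,\cE_s$ among which every character of every $G_\tau$ occurs.

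\begin{lemma}\label{generate}
For each $i$ choose integers $n_i\ne n_i'$. The line bundles $\cE_i\otimes\cL^{-n_i}$ and $\cE_i\otimes\cL^{-n_i'}$ together generate $D^b(\coh\cX)$ as a thick subcategory.
\end{lemma}
\begin{proof}
We use \cite[Lemma 3.2.2]{flops}: on a scheme that is projective over an affine one with fibres of dimension at most one, the sum of the structure sheaf and an ample globally generated line bundle has zero right orthogonal in the unbounded derived category.

Let $F\in D(\Qcoh\cX)$ be right orthogonal to our line bundles. The result just quoted, applied to $\cL^{|n_i-n_i'|}$, gives $p_*(F\otimes\cE_i^{-1})=0$ for all $i$. On each chart all isotypical components of $F$ then vanish, so $F=0$. Our line bundles are thus compact generators, and by \cite{neeman} their thick closure is the category of compact objects. This is $D^b(\coh\cX)$ because $\cX$ is smooth.
\end{proof}

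\section{Modifying modules as sheaves}

As $\pi$ is an isomorphism in codimension one, taking global sections is an equivalence from reflexive sheaves on $\cX$ to reflexive $R$-modules. We write $\cT,\cU,\dots$ for the sheaves that correspond to $T,U,\dots$. Graded modules correspond to equivariant sheaves, which we also call graded.

A reflexive sheaf $\cU$ on a smooth threefold has local projective dimension at most one and is locally free outside finitely many points. For coherent $\cF$ the sheaf $\cE xt^1(\cU,\cF)$ therefore has finite support, and the higher ones vanish. Together with F1 this gives
\begin{equation}\label{ext2}
\Ext^i(\cU,\cF)=0\quad\text{for all } i\ge2.
\end{equation}
In particular $\Ext^1(\cU,-)$ is right exact.

\begin{definition}
For a reflexive sheaf $\cU$ we put
\[
\cU^\perp:=\{\cF\in\coh\cX\mid\Ext^1(\cU,\cF)=0\}.
\]
This class is closed under quotients and extensions. We call $\cU$
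\begin{itemize}
\item \emph{rigid} if $\cU\in\cU^\perp$,
\item \emph{tilting} if it is rigid and $\thick\cU=D^b(\coh\cX)$,
\item \emph{$\omega$-closed} if $\cF\in\cU^\perp$ implies $\cF\otimes\omega\in\cU^\perp$.
\end{itemize}
\end{definition}

\begin{lemma}\label{criterion}
A reflexive module $U$ is modifying if and only if both $\cU$ and $\cU\otimes\omega$ lie in $\cU^\perp$. In particular a rigid $\omega$-closed sheaf gives a modifying module.
\end{lemma}
\begin{proof}
Put $A=\End_R(U)$. If both sheaves lie in $\cU^\perp$ then $\RHom(\cU,\cU)=A$ by \eqref{ext2}. By F3 the complex $\RHom_R(A,\omega_R)=\RHom(\cU,\cU\otimes\omega)$ sits in degree zero, so $A$ is CM.

Conversely, suppose that $A$ is CM and let $\cV$ be $\cU$ or $\cU\otimes\omega$. The module $H=\Hom(\cU,\cV)$ is $A$ in the first case. In the second case it is $\Hom_R(A,\omega_R)$, because both modules are reflexive and the trace pairing identifies them in codimension one. So $H$ is CM.

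The module $E=\Ext^1(\cU,\cV)$ has finite length, because $\cU$ is locally free outside finitely many points and only one fibre of $\pi$ can have positive dimension. For $K=\RHom(\cU,\cV)$ we have a triangle $H\to K\to E[-1]$. At a closed point $x\in\Spec R$ it gives an exact sequence
\[
H^1_x(K)\to H^0_x(E)\to H^2_x(H)=0.
\]
The fibre $Z=\pi^{-1}(x)$ has codimension at least $2$ and $\cV$ is reflexive, so the local cohomology complex $R\underline\Gamma_Z\cV$ lives in degrees $\ge2$. The same then holds for $R\Gamma_xK=\RHom(\cU,R\underline\Gamma_Z\cV)$. Hence $H^0_x(E)=0$ for all $x$, and $E=0$.
\end{proof}

A tilting sheaf $\cT$ gives an equivalence $\RHom(\cT,-)$ from $D(\Qcoh\cX)$ to the derived category of right modules over $A=\End_R(T)$ \cite{keller}. The next three lemmas describe $A$.

\begin{lemma}\label{tilting}
Let $\cT$ be a tilting sheaf and $A=\End_R(T)$.
\begin{enumerate}
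\item The global dimension of $A$ is at most $4$, and $D^b(\operatorname{mod}A)\cong D^b(\coh\cX)$.
\item The class $\cT^\perp$ consists of the quotients of finite sums of copies of $\cT$.
\item If $\cT\oplus\cU$ is rigid then $\cU\in\add\cT$.
\item If $T$ is modifying then $\cT$ is $\omega$-closed and $A$ is an MMA.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A module $B$ corresponds to the complex $F=B\otimes^L_A\cT$, which is bounded above and has coherent cohomology. By \eqref{ext2} there are exact sequences
\[
0\to\Ext^1(\cT,\cH^{i-1}F)\to\Hom(\cT,F[i])\to\Hom(\cT,\cH^iF)\to0.
\]
The middle term vanishes for $i\ne0$. For $i\ne-1,0$ we get $\RHom(\cT,\cH^iF)=0$, and hence $\cH^iF=0$.

Between coherent sheaves on $\cX$ there is no $\Ext^j$ with $j>3$, because each sheaf $\cE xt^q$ is supported in codimension at least $q$. Between complexes in degrees $-1,0$ there is therefore no $\Ext^j$ with $j>4$. This bounds the global dimension. The equivalence is obtained by restricting to compact objects.

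(2) Such quotients lie in $\cT^\perp$ because $\cT$ is rigid. Conversely, for $\cF\in\cT^\perp$ choose $f:\cT^{\oplus r}\to\cF$ such that $\Hom(\cT,f)$ is onto, with kernel $B$. The cone of $f$ corresponds to $B[1]$, so it lives in degrees $-2,-1$. This means that $f$ is onto.

(3) Apply the construction in (2) to $\cF=\cU$. We get an exact sequence
\[
0\to\cK\to\cT^{\oplus r}\to\cU\to0
\]
with $\cK\in\cT^\perp$. By (2) the sheaf $\cK$ is a quotient of a sum of copies of $\cT$, and $\cT\in\cU^\perp$. So $\cK\in\cU^\perp$ and the sequence splits.

(4) By Lemma \ref{criterion} we have $\cT\otimes\omega\in\cT^\perp$, so (2) shows that $\cT$ is $\omega$-closed. If $T\oplus U$ is modifying then $\cT\oplus\cU$ is rigid, and (3) applies.
\end{proof}

\begin{lemma}\label{count}
Every graded tilting sheaf $\cT$ has $|T|=\nu$.
\end{lemma}
\begin{proof}
Let $K$ be the Grothendieck group of graded coherent sheaves on $\cX$. It is a $\Z[M]$-module. The shifts of $\cT$ generate the derived category of graded sheaves, so $K$ is also the Grothendieck group of graded projective $A$-modules. This is free over $\Z[M]$ of rank $|T|$.

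Now we compute the rank on $\cX$. The graded sheaves on the torus orbit of a cone $\tau\in\Sigma$ have Grothendieck group $\Z[\Z^\tau]$, where $\Z^\tau$ has one coordinate for each ray of $\tau$. The lattice $M$ acts through the natural map $M\to\Z^\tau$. If $\tau$ is not maximal this map has a kernel, so $\Z[\Z^\tau]$ is a torsion module. If $\tau$ is maximal, $\Z[\Z^\tau]$ is free of rank $|\det\tau|$. The localization sequence shows that the rank of $K$ is at most $\nu$.

Push a class forward from the fixed point of a maximal cone $\tau$ and then restrict it to the fixed points. At the other fixed points we get zero. At the fixed point of $\tau$ the Koszul complex shows that the class is multiplied by $\prod_{v_i\in\tau}(1-t_i)$, where $t_i$ is the weight of the $i$th coordinate. This is a nonzero element of the domain $\Z[\Z^\tau]$. So the sum of the $\Z[\Z^\tau]$ over the maximal cones embeds in $K$, and the rank is $\nu$.
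\end{proof}

\begin{lemma}\label{gldim}
Let $\cT$ be a graded tilting sheaf such that $T$ is modifying. The global dimension of $A=\End_R(T)$ is $3$ if $R$ is $\Q$-Gorenstein and $4$ otherwise.
\end{lemma}
\begin{proof}
The module $\omega_A=\Hom_R(A,\omega_R)$ is CM and corresponds to the sheaf $\cT\otimes\omega$. Its injective dimension is at most $3$, because $\RHom_A(-,\omega_A)=\RHom_R(-,\omega_R)$.

Localize at a maximal ideal of $R$. Dividing a CM module over $A$ by a system of parameters raises its projective dimension by $3$. So the global dimension is at least $3$, and if it equals $3$ then $\omega_A$ is projective. In that case $\cT\otimes\omega\in\add\cT$, so $-\otimes\omega$ permutes the finitely many indecomposable graded summands of $\cT$ up to shift. One of them, $\cT_1$, then satisfies $\cT_1\otimes\omega^j\cong\cT_1$ for some $j>0$. Taking determinants shows that $\omega$ has finite order, so $R$ is $\Q$-Gorenstein. In every other case Lemma \ref{tilting}(1) gives global dimension $4$.

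Now suppose that $\omega$ has finite order. Since $\cT$ is $\omega$-closed, $\cT\otimes\omega^j\in\cT^\perp$ for all $j\ge0$, and hence for all $j\in\Z$. So $\cT\oplus(\cT\otimes\omega^{-1})$ is rigid, and Lemma \ref{tilting}(3) gives $\cT\in\add(\cT\otimes\omega)$. Therefore $A\in\add\omega_A$ has injective dimension at most $3$. For a noetherian ring of finite global dimension, the injective dimension of the ring is the global dimension.
\end{proof}

\section{The construction}

By Lemma \ref{criterion} it is enough to find an $\omega$-closed tilting sheaf. We do this in three steps.
\begin{itemize}
\item[Step 1] Merge two rigid sheaves in such a way that their classes $(-)^\perp$ are intersected.
\item[Step 2] Merge powers of $\omega$ into one rigid $\omega$-closed bundle.
\item[Step 3] Merge twists of this bundle until they generate the derived category.
\end{itemize}

\subsection{Merging two rigid sheaves}
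The following is a form of Bongartz's construction \cite{bongartz}.

\begin{lemma}\label{merge}
Let $\cA$ and $\cB$ be graded rigid reflexive sheaves with $\Ext^1(\cA,\cB)=0$. There is a graded exact sequence
\[
0\to\cA\to\cA'\to\cB'\to0,
\]
with $\cB'$ a finite sum of shifts of $\cB$, such that $\cA*\cB:=\cA'\oplus\cB$ is rigid and reflexive, and
\[
(\cA*\cB)^\perp=\cA^\perp\cap\cB^\perp,\qquad\thick(\cA*\cB)=\thick(\cA\oplus\cB).
\]
If $\cA$ and $\cB$ are both vector bundles, or both $\omega$-closed, then so is $\cA*\cB$.
\end{lemma}
\begin{proof}
Take the extension given by a finite set of homogeneous generators of the $R$-module $\Ext^1(\cB,\cA)$. An extension of reflexive sheaves is reflexive, and the statement about thick subcategories is clear. By \eqref{ext2} every coherent $\cF$ gives an exact sequence
\[
\Ext^1(\cB',\cF)\to\Ext^1(\cA',\cF)\to\Ext^1(\cA,\cF)\to0.
\]
This proves the formula for $(\cA*\cB)^\perp$, and the last assertion follows.

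It remains to check that $\cB$ and $\cA'$ lie in $\cA^\perp\cap\cB^\perp$. For $\cB$ this is assumed. We have $\cA'\in\cA^\perp$ because $\cA$ and $\cB'$ lie in this class. Finally, in the exact sequence
\[
\Hom(\cB,\cB')\to\Ext^1(\cB,\cA)\to\Ext^1(\cB,\cA')\to\Ext^1(\cB,\cB')=0
\]
the first map is onto by construction, so $\cA'\in\cB^\perp$.
\end{proof}

\subsection{An $\omega$-closed bundle}

\begin{lemma}\label{seed}
There is a graded rigid $\omega$-closed vector bundle $\cW$ with $\cO\in\thick\cW$.
\end{lemma}
\begin{proof}
Take $e$ as in F4. Put $\cW_{e-1}=\omega^{e-1}$ and define
\[
\cW_a=\omega^a*\cW_{a+1}\qquad\text{for }a=e-2,\dots,0.
\]
Lemma \ref{merge} applies at each stage. Indeed, line bundles are rigid by F4, and $\cW_{a+1}$ is an iterated extension of shifts of the $\omega^c$ with $c>a$, so F4 also gives $\Ext^1(\omega^a,\cW_{a+1})=0$. The bundle $\cW=\cW_0$ is rigid, its thick closure contains $\cO$, and
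\[
\cW^\perp=\{\cF\mid H^1(\cX,\cF\otimes\omega^{-a})=0\text{ for }0\le a<e\}.
\]
Let $\cF$ be in this class. The only condition left to check for $\cF\otimes\omega$ is $H^1(\cX,\cF\otimes\omega)=0$. Since $\omega^e$ is globally generated, $\cF\otimes\omega$ is a quotient of a finite sum of copies of $\cF\otimes\omega^{1-e}$. The latter sheaf has no $H^1$, and $H^1$ is right exact.
\end{proof}

\subsection{Completing to a tilting sheaf}

\begin{theorem}\label{complete}
Every graded rigid reflexive sheaf $\cB$ is a summand of a graded tilting sheaf $\cT$. If $\cB$ is $\omega$-closed, we can choose $\cT$ to be $\omega$-closed. For $\cB=0$ we obtain an $\omega$-closed tilting bundle.
\end{theorem}
\begin{proof}
Every twist of $\cW$ by a line bundle is again rigid and $\omega$-closed. For $n\gg0$ we have by F1
\[
\Ext^1(\cW\otimes\cE_i\otimes\cL^{-n},\cB)=H^1(\cX,\cW^\vee\otimes\cE_i^{-1}\otimes\cB\otimes\cL^n)=0.
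\]
So Lemma \ref{merge} allows us to replace $\cB$ by $(\cW\otimes\cE_i\otimes\cL^{-n})*\cB$. The new sheaf is rigid and has $\cB$ as a summand. It is $\omega$-closed if $\cB$ is, and it is a bundle if $\cB$ is. Its thick closure contains $\cE_i\otimes\cL^{-n}$.

We do this twice for each $i=1,\dots,s$, with two different values of $n$. By Lemma \ref{generate} the sheaf obtained after these $2s$ replacements is tilting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{complete} gives a graded $\omega$-closed tilting bundle. Its module of sections is modifying by Lemma \ref{criterion} and has $\nu$ summands by Lemma \ref{count}.

Now let $T$ be any graded modifying module. The sheaf $\cT$ is rigid by Lemma \ref{criterion}, so it is a summand of a graded tilting sheaf $\cT'$. Hence $|T|\le|T'|=\nu$. If equality holds then $\add\cT=\add\cT'$, and $\cT$ itself is tilting. Parts (2) and (3) now follow from Lemmas \ref{tilting} and \ref{gldim}, since the diagonals chosen in section \ref{stacks} were arbitrary.
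\end{proof}

\subsection{Gorenstein canonical models}
In the next proof we use a section of $\omega$ to split a triangle locally. This idea comes from the work of Kawatani and Okawa on semiorthogonal decompositions \cite{ko}.

\begin{proof}[Proof of Theorem \ref{equiv}]
By Theorem \ref{main}, the condition $|T|=\nu$ implies the other two. The assumption on $\Pi$ means that we can take $e=1$ in F4, so $\omega$ is globally generated.

Suppose that $A=\End_R(T)$ is an MMA. Each $\cF\otimes\omega$ is a quotient of a sum of copies of $\cF$, so every reflexive sheaf is $\omega$-closed. By Theorem \ref{complete}, $T$ is a summand of a graded modifying module $T'$ with $|T'|=\nu$. Maximality gives $T'\in\add T$, so $|T|=\nu$.

Suppose instead that $A$ has finite global dimension, and let $\cG$ be a line bundle. Then $\RHom(\cT,\cG)$ is a perfect complex over $A$, so $P=\RHom(\cT,\cG)\otimes_A^L\cT$ lies in $\thick\cT$. Since $\RHom(\cT,\cT)=A$, the evaluation map fits into a triangle
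\[
P\to\cG\to Q\xrightarrow{\ \delta\ }P[1]\qquad\text{with }\RHom(\cT,Q)=0.
\]
As $T$ has positive rank, $Q$ vanishes at the generic point. We also have $\RHom(P,Q)=0$, so F3 gives $\RHom(Q,P\otimes\omega)=0$.

Thus $s\delta=0$ for every section $s$ of $\omega$. On the open substack where $s$ does not vanish we get $\delta=0$, so there $Q$ is a direct summand of $\cG$. A summand of a line bundle that vanishes generically is zero. These open substacks cover $\cX$, so $Q=0$. Every line bundle therefore lies in $\thick\cT$. By Lemma \ref{generate} the sheaf $\cT$ is tilting, and $|T|=\nu$ by Lemma \ref{count}.
\end{proof}

\section{Examples}

\subsection{Pentagons}

\begin{proof}[Proof of Theorem \ref{pentagon}]
Call the five vectors $v_1,\dots,v_5$ in the given order. The linear forms
\[
(1,n,0),\quad(0,1,1),\quad(0,0,1),\quad(1,0,1),\quad(1,n-1,0)
\]
vanish on the pairs $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_5$, $v_5v_1$ respectively, and each is positive on the other three vectors. So the $v_i$ are the rays of a strongly convex cone, in cyclic order.

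On $v_1,\dots,v_5$ the form $(1,n,1)$ takes the values $1,1,1,n,n$ and the form $(1,1,1)$ takes the values $1,n,1,1,1$. The bounded 2-dimensional faces of $\Pi$ are therefore the triangle $v_1v_2v_3$ and the quadrangle $v_1v_3v_4v_5$, and Theorem \ref{equiv} applies. We take the fan with maximal cones
\[
\cone{v_1,v_2,v_3},\qquad\cone{v_1,v_3,v_4},\qquad\cone{v_1,v_4,v_5}.
\]
Their determinants have absolute values $1$, $1$ and $n-1$, so $\nu=n+1$.

The vectors $v_1,v_2,v_3$ form a basis of $N$, and
\[
v_2+v_4=v_1+nv_3,\qquad v_2+v_5=nv_1+v_3.
\]
Hence $\Cl\cong\Z^2$, with coordinates
\[
y_1(b)=b_2+b_4-b_1-nb_3,\qquad y_2(b)=b_2+b_5-nb_1-b_3.
\]
The class $(y_1,y_2)$ is represented by
\[
b=(0,\,-1,\,0,\,y_1+1,\,y_2+1).
\]
In the triangulation $v_2$ is adjacent only to $v_1$ and $v_3$. If $y_1\le-2$ or $y_2\le-2$, the rays with $b_i<0$ span a graph that has $v_2$ as an isolated vertex and contains another vertex. Then $H^1(\cX,\cO(b))\ne0$ by F2.

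Let $T\ne0$ be a modifying sum of rank one modules. Each summand corresponds to some $\cO(b)$, so $T$ can be graded. By Lemma \ref{criterion} and the computation above, the classes of any two summands differ by at most $1$ in each coordinate. They lie in a translate of $\{0,1\}^2$, so $|T|\le4<\nu$. By Theorem \ref{equiv}, $T$ is not maximal modifying and $\End_R(T)$ has infinite global dimension.
\end{proof}

In particular, for these cones the output of the algorithm in \cite{bocklandt} is neither maximal nor of finite global dimension. The number of summands it misses grows without bound.

\subsection{The smallest flip}
The cone $\cone{(0,0,1),(1,0,2),(1,1,2),(0,1,2)}$ has the single relation $v_2+v_4=2v_1+v_3$, so it is not $\Q$-Gorenstein. Its ring is the cone over the cubic scroll, whose endomorphism rings were studied by Leuschke \cite{leuschke}. The fan $\Sigma$ has the diagonal $v_1v_3$, and $\cX$ is the total space of $\cO(-1)\oplus\cO(-2)$ over $\mathbb{P}^1$. So $\nu=2$, and the bound is attained by $\cO\oplus\cO(1)$.

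Up to a twist, this is the module that the algorithm produces in \cite{bocklandt}. By Theorem \ref{main} its endomorphism ring is an MMA. Its global dimension is $4$, rather than $3$ as stated there.

\subsection{The assumption in Theorem \ref{equiv}}
Without the assumption on $\Pi$, a modifying module need not extend to one with $\nu$ summands. Let $N$ be generated by $v_1,\dots,v_4$ with the relation $3v_1+4v_3=3v_2+5v_4$. The fan $\Sigma$ has the diagonal $v_2v_4$, and $\deg b=3b_1+4b_3-3b_2-5b_4$ identifies $\Cl$ with $\Z$. The canonical bundle has degree $1$. By F2 a line bundle has nonzero $H^1$ if and only if its degree is $-7$ or at most $-10$.

Let $\cU$ be the sum of the line bundles of degrees $0$ and $9$. By Lemma \ref{criterion} the module $U$ is modifying, but $\Ext^1(\cU,\cU\otimes\omega^2)\ne0$. So $\cU$ is not a summand of a rigid $\omega$-closed sheaf. By Lemma \ref{tilting}(4), $U$ is not a summand of a graded modifying module with $\nu$ summands.

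\section{Extensions}

\subsection{Flips}
Lemma \ref{criterion} does not use F4. It therefore holds on the stack $\cX'$ of any triangulation of $\sigma$ without new rays. A graded modifying module $T$ with $\nu$ summands thus gives a rigid reflexive sheaf $\cT'$ on $\cX'$ with endomorphism ring $A=\End_R(T)$, and we get a fully faithful functor
\[
D^b(\coh\cX)\cong D^b(\operatorname{mod}A)\xrightarrow{\ -\otimes^L_A\cT'\ }D^b(\coh\cX').
\]
The existence of such an embedding is due to Kawamata \cite{kawamata}. Here one module induces it for all triangulations at once.

\subsection{Higher dimensions}
For vector bundles, \eqref{ext2} only needs the bound on the fibres. Let $\sigma$ be a $d$-dimensional cone, and suppose that the bounded faces of $\Pi$ have a triangulation with vertices $v_i$ for which $X\to\Spec R$ is projective with fibres of dimension at most one. The proofs of Lemmas \ref{merge} and \ref{seed} and of Theorem \ref{complete} with $\cB=0$ then still give an $\omega$-closed tilting bundle. By the first half of Lemma \ref{criterion}, its endomorphism ring is CM. The proofs of Lemmas \ref{tilting}(1) and \ref{gldim} show that its global dimension is $d$ if $R$ is $\Q$-Gorenstein and $d+1$ otherwise.

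For larger fibres the construction breaks down at Step 3. The twist by $\cL^{-n}$ that removes $\Ext^1$ in one direction creates higher extensions in the other, and Lemma \ref{merge} no longer applies.

\begin{thebibliography}{99}

\bibitem{bocklandt} R.~Bocklandt, \emph{Generating toric noncommutative crepant resolutions}, arXiv:1104.1597.

\bibitem{bongartz} K.~Bongartz, \emph{Tilted algebras}, in: Representations of algebras, Lecture Notes in Math. 903, Springer, 1981.

\bibitem{bcs} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005).

\bibitem{broomhead} N.~Broomhead, \emph{Dimer models and Calabi-Yau algebras}, arXiv:0901.4662.

\bibitem{cls} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{fms} E.~Faber, G.~Muller and K.~E.~Smith, \emph{Non-commutative resolutions of toric varieties}, arXiv:1805.00492.

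\bibitem{hp} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).

\bibitem{iw} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and Auslander-Reiten duality for non-isolated singularities}, Invent. Math. 197 (2014).

\bibitem{kawamata} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005).

\bibitem{ko} K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem{keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{leuschke} G.~Leuschke, \emph{Endomorphism rings of finite global dimension}, Canad. J. Math. 59 (2007).

\bibitem{neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

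\bibitem{nironi} F.~Nironi, \emph{Grothendieck duality for Deligne-Mumford stacks}, arXiv:0811.1955.

\bibitem{nvdb} A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem{svdb1} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative crepant resolutions for some toric singularities I}, arXiv:1701.05255.

\bibitem{svdb2} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative crepant resolutions for some toric singularities II}, arXiv:1707.08245.

\bibitem{tomonaga} R.~Tomonaga, \emph{Tilting bundles and modifying modules in relative dimension one}, arXiv:2611.07987.

\bibitem{flops} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

\bibitem{nccr} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem{icm} M.~Van den Bergh, \emph{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.

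\end{thebibliography}

\end{document}
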